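\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CF}{\mathcal{F}}

\begin{document}
\title{A short proof of a universal exponent for homeomorphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keevash, Long, Narayanan and Scott showed that every $n$-vertex 3-graph with at least $C_Hn^{3-1/5}$ edges contains a homeomorphic copy of a given 3-graph $H$. We give a short proof that needs no dependent random choice: we pass to a 3-partite subgraph with very unequal classes, delete some edges, and embed greedily. The resulting constant $C_H$ is linear in the size of $H$.
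\end{abstract}
\maketitle

\section{Introduction}
A 3-uniform hypergraph, or 3-graph, determines a two-dimensional simplicial complex whose triangles are its edges. One can therefore ask how many edges force a prescribed topological space to appear, a question that belongs to Linial's programme of high-dimensional combinatorics. We say that a 3-graph $G$ \emph{contains a homeomorph} of a 3-graph $H$ if the complex of some subgraph of $G$ is homeomorphic to that of $H$. Our purpose is to give a simple proof of the following theorem of Keevash, Long, Narayanan and Scott~\cite{KLNS}.

\begin{theorem}\label{thm:main}
For every $3$-graph $H$ there is a constant $C_H>0$ such that every $n$-vertex $3$-graph with at least $C_Hn^{3-1/5}$ edges contains a homeomorph of $H$.
\end{theorem}

Our proof works for all $n$ with $C_H=2\max\{v(H),4e(H)\}$, which is $8e(H)$ when $H$ has no isolated vertices. The constant in~\cite{KLNS} is $2000v(H)^6$, for large $n$.

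The point of the theorem is that the exponent does not depend on $H$. For graphs, Mader~\cite{Mader} proved the corresponding statement with exponent $1$. For 3-graphs, no universal exponent can be smaller than $5/2$, which is the correct value for the sphere by a theorem of Brown, Erd\H{o}s and S\'os~\cite{BES}. It is also correct for all other closed surfaces, as shown by Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} and by Sankar~\cite{Sankar1}; see Feng and Shangguan~\cite{FS} for a general lower bound. The best universal exponent known is $8/3$, due to Sankar~\cite{Sankar2}, and we do not recover it here.

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one~\cite{KLNS} applies dependent random choice twice, keeping track of exceptional 4-cycles, pairs and triples. It then avoids these by means of a hypergraph Tur\'an bound and a randomised embedding. Sankar's proof~\cite{Sankar2} follows a similar plan, with an additional analysis of disks of unbounded size. Long, Narayanan and Yap~\cite{LNY} extended the first approach to every dimension, with weaker exponents.

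Our observation is that all the exceptional configurations can simply be deleted. With three vertex classes of equal size, there are far too many configurations for this to work. With classes of sizes $m$, $m^3$ and $m^5$, however, there are $m^9$ possible edges and only $3m^8$ configurations to consider. Density of order $1/m$ then suffices, and this is where the exponent $1/5$ comes from.

The subdivision of $H$ that we embed is the one used in~\cite{KLNS}, and the idea of filling 4-cycles that lie in many links also comes from there. Deleting configurations with few extensions and then embedding greedily is a standard technique. It appears in F\"uredi's delta-system method~\cite{Furedi1}, alongside random sampling in the study of expansions~\cite{MV}, and in the short proof of the Tur\'an bound for grids by Gao, Janzer, Liu and Xu~\cite{GJLX}, who also use deletion in unbalanced bipartite graphs. What we add is the choice of class sizes that lets this technique do all the work.

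Section~\ref{sec:prelim} describes the subdivision and records an averaging fact, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:conc} we discuss the limits of the argument and extend it to higher dimensions.

\section{Preliminaries}\label{sec:prelim}
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. To distinguish them from edges of graphs, we call the edges of a 3-graph \emph{faces}. A \emph{side} is a pair of vertices contained in a face. If $F$ is a graph with at least one edge, then a vertex $w$ is an \emph{apex} of $F$ in a 3-graph $G$ if $e\cup\{w\}$ is a face of $G$ for every edge $e$ of $F$.

The following fact lets us choose the sizes of our vertex classes freely.

\begin{proposition}\label{prop:avg}
Let $G$ be a $3$-graph on $n$ vertices, and let $a,b,c$ be positive integers with $a+b+c\le n$. Then $G$ has a $3$-partite subgraph with classes of sizes $a$, $b$ and $c$ and at least $6abc\cdot e(G)/n^3$ faces.
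\end{proposition}
\begin{proof}
Choose disjoint sets of these sizes uniformly at random. The expected number of faces meeting all three is $abc\cdot e(G)/\binom n3$, and $\binom n3\le n^3/6$.
\end{proof}

Now fix a 3-graph $H$ with at least one vertex, and put $K=\max\{v(H),4e(H)\}$. Following~\cite{KLNS}, we define a 3-graph $H^*$ with
\begin{enumerate}
\item a vertex $x_v$ for each vertex $v$ of $H$,
\item a vertex $y_S$ for each side or face $S$ of $H$, and
\item a vertex $z_{P,T}$ for each face $T$ of $H$ and each side $P\subset T$.
\end{enumerate}
There are at most $K$ vertices of each kind. For each face $T$ of $H$ and each side $P=uv\subset T$, the 3-graph $H^*$ has the four faces that make $z_{P,T}$ an apex of the 4-cycle $x_u\,y_P\,x_v\,y_T$. It has no other faces.

To see that $H^*$ is homeomorphic to $H$, place $x_v$ at $v$ and $y_S$ at the barycentre of $S$, as in Figure~\ref{fig:subd}. The segments from $y_T$ to the corners of $T$ cut $T$ into three triangles, each bounded by one of the above 4-cycles. Placing $z_{P,T}$ inside the corresponding triangle cuts it into four faces of $H^*$. Each side of $H$ is divided at its midpoint in every face containing it, so $H^*$ is a subdivision of $H$.

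\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=6]
\coordinate (A) at (0,0);
\coordinate (B) at (1,0);
\coordinate (C) at (0.5,0.866);
\coordinate (O) at (0.5,0.289);
\coordinate (P) at (0.5,0);
\coordinate (Q) at (0.75,0.433);
\coordinate (R) at (0.25,0.433);
\coordinate (L) at (0.5,0.144);
\coordinate (M) at (0.625,0.361);
\coordinate (N) at (0.375,0.361);
\fill[gray!20] (A)--(B)--(O)--cycle;
\draw[gray] (L)--(A) (L)--(B) (L)--(P) (L)--(O);
\draw[gray] (M)--(B) (M)--(C) (M)--(Q) (M)--(O);
\draw[gray] (N)--(C) (N)--(A) (N)--(R) (N)--(O);
\draw[thick] (A)--(B)--(C)--cycle;
\draw[thick] (O)--(A) (O)--(B) (O)--(C);
\foreach \pt in {A,B,C} \fill[red] (\pt) circle (0.012);
\foreach \pt in {O,P,Q,R} \fill[blue] (\pt) circle (0.012);
\foreach \pt in {L,M,N} \fill[green!60!black] (\pt) circle (0.012);
\node[below] at (A) {$x_u$};
\node[below] at (B) {$x_v$};
\node[below] at (P) {$y_P$};
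\node at (0.545,0.37) {\small $y_T$};
\node at (0.57,0.07) {\small $z_{P,T}$};
\end{tikzpicture}
\caption{A face $T$ of $H$, subdivided in $H^*$. The shaded disk belongs to the side $P=uv$.}\label{fig:subd}
\end{figure}

\section{Proof of the main result}\label{sec:proof}
We first show that any small enough family of graphs can be made to satisfy a simple rule: a graph with one apex has many.

\begin{lemma}\label{lem:delete}
Let $G$ be a $3$-graph, and let $\CF$ be a family of graphs on its vertices, each with at least one edge. If $e(G)>K|\CF|$, then $G$ has a subgraph $G'$ with at least one face in which every member of $\CF$ has either no apex or more than $K$ apexes.
\end{lemma}
\begin{proof}
As long as some $F\in\CF$ has between $1$ and $K$ apexes in the current 3-graph, pick an edge $e$ of $F$ and delete the face $e\cup\{w\}$ for every apex $w$ of $F$. This removes at most $K$ faces and leaves $F$ with no apex. Deletions never create apexes, so each $F$ is treated at most once. Hence the process stops after removing at most $K|\CF|<e(G)$ faces.
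\end{proof}

Next, we use this rule three times to grow a single face into a copy of $H^*$.

\begin{lemma}\label{lem:embed}
Let $G$ be a $3$-partite $3$-graph with classes $X$, $Y$ and $Z$ of sizes $m$, $m^3$ and $m^5$ respectively. If $e(G)>3Km^8$, then $G$ contains a copy of $H^*$.
\end{lemma}
\begin{proof}
Let $\CF$ consist of the following graphs:
\begin{enumerate}[(a)]
\item all single edges between $Y$ and $Z$, of which there are $|Y||Z|=m^8$;
\item all stars with centre in $Z$ and one, two or three leaves in $X$, of which there are at most $|X|^3|Z|=m^8$;
\item all 4-cycles between $X$ and $Y$, of which there are at most $|X|^2|Y|^2=m^8$.
\end{enumerate}
Their apexes lie in $X$, $Y$ and $Z$ respectively. As $|\CF|\le 3m^8$, we may take $G'$ as in Lemma~\ref{lem:delete}, and we work in $G'$ from now on. Fix a face $xyz$ with $x\in X$, $y\in Y$ and $z\in Z$.

The edge $yz$ has the apex $x$, so it has more than $K$ apexes. Choose distinct apexes $x_v\in X$, one for each vertex $v$ of $H$. Then $x_vyz$ is a face for every $v$.

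For each side or face $S$ of $H$, the star with centre $z$ and leaves $\{x_v:v\in S\}$ has the apex $y$, so it has more than $K$ apexes. As there are at most $K$ sets $S$, we can greedily give these stars distinct apexes $y_S\in Y$. Then $x_vy_Sz$ is a face whenever $v\in S$.

For each face $T$ of $H$ and each side $P=uv\subset T$, the 4-cycle $x_u\,y_P\,x_v\,y_T$ therefore has the apex $z$, so it has more than $K$ apexes. As there are at most $K$ such cycles, we can greedily give them distinct apexes $z_{P,T}\in Z$.

The vertices $x_v$, $y_S$ and $z_{P,T}$ are all distinct, and they form a copy of $H^*$.
\end{proof}

It remains only to choose $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices and at least $2Kn^{3-1/5}$ faces. Then $n\ge3$, so $m=\lfloor (n/3)^{1/5}\rfloor$ is at least $1$, and
\[m+m^3+m^5\le n<3(m+1)^5<(3m)^5.\]
By Proposition~\ref{prop:avg}, $G$ has a 3-partite subgraph with classes of sizes $m$, $m^3$ and $m^5$ whose number of faces is at least
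\[6m^9\cdot 2Kn^{-1/5}>4Km^8.\]
By Lemma~\ref{lem:embed}, this subgraph contains $H^*$, which is a homeomorph of $H$.
\end{proof}

Since $H^*$ is a subdivision of $H$, it contains a subdivision of every subcomplex of $H$. Taking $H$ to be complete, we obtain the theorem for all finite two-dimensional complexes, pure or not.

\section{Conclusion}\label{sec:conc}
Changing the class sizes alone will not improve the exponent. With sizes $a,b,c$ and density $p$, our count needs $pabc$ to exceed each of $bc$, $a^3c$ and $a^2b^2$. This forces $a>p^{-1}$, then $b>p^{-3}$, and finally $n\ge c>p^{-5}$.

On the other hand, the argument is not special to dimension two.

\begin{proposition}\label{prop:general}
Let $J$ be an $r$-partite $r$-graph with classes $V_1,\dots,V_r$ and no isolated vertices. Suppose that for all $j<i$, each vertex of $V_i$ shares an edge with at most $d_{ij}\ge1$ vertices of $V_j$, where $d_{ij}$ is an integer. Put
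\[a_1=1,\qquad a_i=1+\sum_{j<i}(d_{ij}-1)a_j,\qquad a=\max_i a_i.\]
If $C$ is large enough in terms of $J$ and the $d_{ij}$, then every $n$-vertex $r$-graph with at least $Cn^{r-1/a}$ edges contains a copy of $J$.
\end{proposition}
\begin{proof}
Put $m=\lfloor(n/r)^{1/a}\rfloor$ and $A=a_1+\dots+a_r$. Averaging as in Proposition~\ref{prop:avg} gives an $r$-partite subgraph with classes $X_i$ of sizes $m^{a_i}$ and at least $r!\,Cm^An^{-1/a}\ge Cm^{A-1}/2$ edges.

Say that a nonempty $(r-1)$-partite $(r-1)$-graph on the classes other than $X_i$ has \emph{type $i$} if it spans at most $d_{ij}$ vertices of $X_j$ for each $j<i$, and one vertex of $X_j$ for each $j>i$. There are $O(m^{A-1})$ of each type, because
\[\sum_{j<i}d_{ij}a_j+\sum_{j>i}a_j=A-1.\]
The definition of an apex and the proof of Lemma~\ref{lem:delete} apply unchanged to $r$-graphs, now with $K=v(J)$. So for large $C$ there is a subgraph $G'$, with an edge $x_1\dots x_r$ where $x_i\in X_i$, in which each of these $(r-1)$-graphs has either no apex or more than $v(J)$ apexes.

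Start with the homomorphism $J\to G'$ that sends all of $V_i$ to $x_i$, and modify it on $V_1,\dots,V_r$ in turn. At step $i$, for each $v\in V_i$, the image of the link $\{e\setminus\{v\}:v\in e\in E(J)\}$ has type $i$ and has the apex $x_i$. We may therefore move the vertices of $V_i$ to distinct apexes of these images. Each edge of $J$ meets $V_i$ once, so the map remains a homomorphism. After step $r$ it is injective.
\end{proof}

If every $d_{ij}$ equals $d$, then $a=d^{r-1}$. For $r=2$ this is the theorem of F\"uredi~\cite{Furedi2} and of Alon, Krivelevich and Sudakov~\cite{AKS}. For general $r$ it covers the $d$-trace-bounded hypergraphs of~\cite{LNY}, and improves the exponent $r-(5rd)^{1-r}$ stated there to $r-d^{1-r}$.

For the barycentric subdivision of a pure $k$-dimensional complex, we take $r=k+1$, let $V_i$ be the set of simplices with $i$ vertices, and put $d_{ij}=\binom ij$. By induction, $a_i\le\sum_{j=0}^{i-1}\binom ij(i-1)^j\le i^i$ for $i\ge2$. Thus $k+1-(k+1)^{-(k+1)}$ is a universal exponent in dimension $k$, compared with $k+1-k^{-2k^2}$ in~\cite{LNY}.

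In dimension two, the main problem is still the following conjecture from~\cite{KLNS}, which to our knowledge remains open.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $5/2$ in place of $3-1/5$.
\end{conjecture}

As explained in~\cite{KLNS}, a proof would have to allow homeomorphs of unbounded size, so it cannot come from embedding any one fixed subdivision.

\end{document}
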